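\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\udB{\overline{\dim}_B}
\def\vol{\operatorname{vol}_\Omega}
\def\dist{\operatorname{dist}_\Omega}
\def\conv{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Volume entropy and dimension of extreme points]
{The volume entropy of a Hilbert geometry and the box-counting
dimension of its extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how large the volume entropy of an $n$-dimensional Hilbert geometry
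can be when its extreme points have upper box-counting dimension at most $d$.
The supremum $H$ satisfies $d/4\le H/(n-H)\le 5d$ for all $n$ and $d$.
We compute it exactly for $n=2$ and $n=3$, and for all $n\ge5$ when
$d\ge\lfloor (n-1)/2\rfloor$. This gives the sharp form of a planar
inequality of Berck, Bernig and Vernicos and extends it to all dimensions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain. We compare two
numbers attached to $\Omega$. The first is the \emph{volume entropy}
$$
h(\Omega)=\limsup_{R\to\infty}\frac{\log\vol B_\Omega(o,R)}{R}
$$
of its Hilbert metric. The second is the upper box-counting dimension
$d(\Omega)$ of the set of extreme points of $\overline\Omega$. Both vanish for
polytopes, and both equal $n-1$ for the ball, whose Hilbert geometry is
hyperbolic space.

Colbois and Verovic \cite{cv04} showed that $h(\Omega)=n-1$ when the boundary
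is smooth and positively curved. The conjecture that always $h(\Omega)\le n-1$
was proved by Berck, Bernig and Vernicos \cite{bbv10} for $n=2$, by Vernicos
\cite{ver17} for $n=3$, and by Tholozan \cite{tho17} in general. Vernicos and
Walsh \cite{vw21} gave a second proof. In the plane more is known, since
\cite{bbv10} contains the inequality
\begin{equation}\label{bbv}
h(\Omega)\le\frac{2}{3-d(\Omega)}\qquad(n=2).
\end{equation}
This is not sharp, as polygons show. To our knowledge, neither its optimal form
nor an analogue for $n\ge3$ has been found. Both questions ask for the function
$$
H(n,d)=\sup\{h(\Omega):\Omega\subset\R^n,\ d(\Omega)\le d\},
\qquad 0\le d\le n-1.
$$
Our most general result, obtained as Corollary~\ref{uniform}, determines
the ratio $H/(n-H)$ up to an absolute factor.

\begin{maintheorem}\label{mainA}
For all $n\ge2$ and $0\le d\le n-1$ we have
$$
\frac d4\le\frac{H(n,d)}{n-H(n,d)}\le 5d.
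$$
\end{maintheorem}

In particular, the entropy vanishes whenever the extreme points have
box-counting dimension zero. In dimensions two and three we find the exact
answer, which is part of Corollary~\ref{exact}.

\begin{maintheorem}\label{mainB}
Put $\rho=d/(1+d)$. Then
$$
H(2,d)=\frac{2d}{1+d},\qquad
H(3,d)=\begin{cases}2\rho+2\rho^2,&0\le d\le1,\\ 1+d/2,&1\le d\le2.\end{cases}
$$
\end{maintheorem}

The first formula improves \eqref{bbv} for every $d<1$. In higher dimensions we
obtain the exact answer on the upper half of the range of $d$
(Theorem~\ref{top} and Corollary~\ref{exact}).

\begin{maintheorem}\label{mainC}
For all $n$ and $d$ we have
$$
H(n,d)\le\max\Big\{n-2,\ \frac{n-1+d}{2}\Big\}.
$$
Equality holds if $n\ge5$ and $d\ge\lfloor(n-1)/2\rfloor$, and also if $n=4$ and
$d\in\{1\}\cup[2,3]$.
\end{maintheorem}

This contains the inequality $h\le n-1$, which is not used in the proof, and
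adds a sharp stability statement. If $h(\Omega)\ge n-1-\gamma$ with
$0\le\gamma<1$, then $d(\Omega)\ge n-1-2\gamma$. For the remaining pairs $(n,d)$
with $d>0$ we do not determine the exact value of $H$. We do show that
$H(n,d)=2\lfloor n/2\rfloor d+O_n(d^2)$ as $d\to0$.

The proofs replace volume by the number of points of a uniformly distributed
set, and compare this number with covering numbers on the boundary. Falk and
Matsuzaki \cite[Section~3]{fm15} use this technique to identify the entropy of
a convex hull in hyperbolic space with a box-counting dimension. Such sets were
used in Hilbert geometry by Abdelkader and Mount \cite{am18}. In a general
Hilbert geometry a unit ball has $n$ different Euclidean widths, so we sort the
points according to all of them. For points with given widths we prove two
counting estimates. The first interpolates between packing in $\Omega$ and
packing in the dual space. Its two extreme cases correspond to the bounds for
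Macbeath regions of Arya, Arya, da Fonseca and Mount \cite{aafm22}. The second
rests on the observation that a point whose unit ball has only $j$ long axes
lies near the affine span of $j+1$ extreme points. For small $d$ we also pass
through inscribed polytopes, following \cite{ver17} and \cite{vw21}.

\section{Preliminaries}

We write $K=\overline\Omega$ and let $E$ be the set of extreme points of $K$.
The closed Euclidean ball of radius $r$ about the origin is $B_r$, Lebesgue
measure is $|\cdot|$, and $\delta(x)$ is the Euclidean distance from $x$ to
$\partial\Omega$. Except in Section~\ref{examples}, we assume that the base
point $o\in\Omega$ is the origin and that $K\subset B_1$. The symbols
$\lesssim$, $\gtrsim$ and $\asymp$ hide constants depending only on $\Omega$.

Let $N(E,r)$ be the least number of closed balls of radius $r$ that cover $E$.
Then
$$
d(\Omega)=\udB(E)=\limsup_{r\to0}\frac{\log N(E,r)}{\log(1/r)}.
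$$
Thus for every $d'>d(\Omega)$ there is a $C$ with $N(E,r)\le Cr^{-d'}$ for all
$0<r\le1$.

Let $\mathcal L$ be the set of affine functions that are positive on $\Omega$,
and let $l^0$ denote the linear part of $l\in\mathcal L$. The Hilbert distance
is half the logarithm of the usual cross-ratio. Equivalently,
$$
\dist(x,y)=\frac12\sup_{l,l'\in\mathcal L}\log\frac{l(x)\,l'(y)}{l(y)\,l'(x)}.
$$
Taking one of the two functions constant, we see that
\begin{equation}\label{harnack}
e^{-2\dist(x,y)}\le l(y)/l(x)\le e^{2\dist(x,y)}\qquad(l\in\mathcal L).
\end{equation}
In particular,
\begin{equation}\label{depth}
B_\Omega(o,R)\subset(1-e^{-2R})K,\qquad
\delta(x)\gtrsim e^{-2R}\ \text{ for }x\in B_\Omega(o,R).
\end{equation}

The \emph{Macbeath region} of $x\in\Omega$, translated to the origin, is
$$
M(x)=(K-x)\cap(x-K)=\{v:|l^0(v)|\le l(x)\text{ for all }l\in\mathcal L\}.
$$
It lies in $B_1$ and has inradius $\delta(x)$. The Finsler unit ball at $x$ lies
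between $M(x)$ and $2M(x)$. Hence the Busemann volume satisfies
\begin{equation}\label{density}
\vol(U)\asymp\int_U\frac{dx}{|M(x)|}.
\end{equation}
If $\dist(x,y)\le1$, then \eqref{harnack} gives $y\in x+e^2M(x)$ and
$e^{-2}M(x)\subset M(y)\subset e^2M(x)$. Conversely, if $y\in x+\frac13M(x)$, then
$l(y)/l(x)\in[\frac23,\frac43]$ for all $l$, so that $\dist(x,y)<\frac12$. It
follows that
\begin{equation}\label{unit}
\vol B_\Omega(x,\tfrac12)\asymp\vol B_\Omega(x,1)\asymp1\qquad(x\in\Omega).
\end{equation}

We need two results from the literature. The first collects standard properties
of the universal self-concordant barrier.

\begin{theorem}[Nesterov and Nemirovskii {\cite[Chapter~2]{nn94}}]\label{barrier}
There are a constant $C_n$ and a $C^3$ function $F:\Omega\to\R$ with positive
definite Hessian such that the ellipsoids
$W_x=\{v:\langle F''(x)v,v\rangle\le1\}$ satisfy
$$
W_x\subset M(x)\subset C_nW_x,\qquad
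|\langle\nabla F(x),v\rangle|\le C_n\ \text{ for }v\in W_x.
$$
\end{theorem}

The second is the Upper Bound Theorem \cite{sta75}, in the form that a
triangulated $(n-1)$-sphere with $V$ vertices has $O_n(V^{\lfloor n/2\rfloor})$
simplices.

\section{Uniformly distributed sets and their types}

\begin{definition}
A set $Y\subset\Omega$ is \emph{separated} if any two of its points are at
Hilbert distance at least $1$. A maximal separated subset of $\Omega$ is called
\emph{uniformly distributed}.
\end{definition}

If $Y$ is separated, then the sets $x+\frac13M(x)$, $x\in Y$, are disjoint. If
$X$ is uniformly distributed, then the unit balls about its points cover
$\Omega$, and \eqref{unit} yields
\begin{equation}\label{count}
h(\Omega)=\limsup_{R\to\infty}\frac{\log\#(X\cap B_\Omega(o,R))}{R}.
\end{equation}

\begin{definition}
The \emph{type} of $x\in\Omega$ is the sequence $a=(a_1,\dots,a_n)$,
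$1\ge a_1\ge\dots\ge a_n$, obtained by rounding the semi-axes of $W_x$ up to
integer powers of $2$.
\end{definition}

Note that $a_n\asymp\delta(x)$. For $y\in x+\frac13M(x)$ the ellipsoids $W_y$ and
$W_x$ are comparable, so $F''(y)\asymp F''(x)$ as quadratic forms.

Our first counting estimate does not involve the extreme points.

\begin{lemma}\label{packing}
Let $Y$ be a separated set of points of type $a$. Let $0\le j\le n-1$ and
$r\ge a_{j+1}$. If $Y$ lies in a Euclidean ball of radius $r$, then
$$
\#Y\lesssim\prod_{i\le j}\max\Big\{1,\frac r{a_i}\Big\}\ \prod_{i>j}\frac{a_i}{a_n}.
$$
\end{lemma}

\begin{proof}
For $x\in Y$, the sum of the principal minors of order $n-j$ of $F''(x)$ is at
least the product of its $n-j$ largest eigenvalues. Hence there is a set $J$ of
$n-j$ indices with
$$
\det F''_{JJ}(x)\gtrsim\prod_{i>j}a_i^{-2}.
$$
There are at most $2^n$ choices of $J$, so we may assume that $J$ is the same
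for all $x\in Y$. Consider the map
$$
\Phi(y)=\big((y_i)_{i\notin J},\ (\partial_iF(y))_{i\in J}\big).
$$
It is injective on $\Omega$, because $F$ is strictly convex on each slice where
the coordinates outside $J$ are fixed. Its Jacobian has absolute value
$\det F''_{JJ}$.

The sets $U_x=x+\frac13(W_x\cap B_r)$, $x\in Y$, are disjoint, and
$|U_x|\asymp\prod_i\min\{a_i,r\}$. Since $F''\asymp F''(x)$ on $U_x$, and
$a_i\le r$ for $i>j$, we get
$$
|\Phi(U_x)|\gtrsim\prod_{i\le j}\min\{a_i,r\}\ \prod_{i>j}a_i^{-1}.
$$
By Theorem~\ref{barrier} we have $|\nabla F|\lesssim1/a_n$ on $U_x$. So the
disjoint sets $\Phi(U_x)$ lie in a box of measure $\lesssim r^ja_n^{-(n-j)}$, and
the lemma follows.
\end{proof}

The second estimate brings in the covering numbers of $E$.

\begin{lemma}\label{span}
Let $Y$ be a separated set of points of type $a$. Let $0\le j\le n-1$ and
$a_{j+1}\le r\le1$. Then
$$
\#Y\lesssim N(E,r)^{j+1}\Big(\log\frac4r\Big)^{j}\
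\prod_{i<n}\max\Big\{1,\frac r{a_i}\Big\}.
$$
\end{lemma}

\begin{proof}
Let $U$ be the union of the sets $x+\frac13M(x)$, $x\in Y$. Then
$|U|\asymp\#Y\cdot a_1\cdots a_n$, and we shall bound $|U|$ from above. Let $Z$ be
the set of centres of $N(E,r)$ balls of radius $r$ that cover $E$.

Take $x\in Y$ and $y\in x+\frac13M(x)$. By the theorems of Minkowski and
Carath\'eodory, $y=\sum_{i=0}^nw_iz_i$ is a convex combination of points
$z_i\in E$. We may assume that $w_0$ is the largest weight. Put
$v_i=w_i(z_i-z_0)$ for $1\le i\le n$. Both $y+v_i$ and $y-v_i$ are convex
combinations of $z_0,\dots,z_n$, so
$$
y=z_0+\sum_{i=1}^nv_i,\qquad v_i\in M(y)\subset CW_x.
$$
Let $\pi$ be the orthogonal projection onto the span of the $j$ longest axes of
$W_x$. Then $|v_i-\pi v_i|\lesssim r$. Among the vectors $\pi v_i$ choose a basis
of their span whose parallelepiped has maximal volume. By Cramer's rule, every
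$\pi v_i$ has coefficients in $[-1,1]$ with respect to this basis. Consequently
\begin{equation}\label{near}
y=z_0+\sum_{i\in I}c_iv_i+O(r),\qquad \#I\le j,\quad|c_i|\le n.
\end{equation}
Terms with $w_i\le r$ can be moved into the error, so we may assume that $w_i>r$
for $i\in I$.

Choose $z_i'\in Z$ within distance $r$ of $z_i$. For $i\in I$, let $w_i'$ be the
power of $2$ in $(w_i/2,w_i]$ and put $v_i'=w_i'(z_i'-z_0')$. We call the point
$z_0'$, together with the list of vectors $v_i'$, $i\in I$, the \emph{label} of
$y$. The number of labels is $\lesssim N(E,r)^{j+1}(\log(4/r))^j$.

We have $|v_i'-(w_i'/w_i)v_i|\le2r$. Therefore $v_i'\in CW_x+B_{2r}$, and
\eqref{near} gives
$$
y\in z_0'+\sum_{i\in I}[-2n,2n]\,v_i'+B_{Cr}\ \subset\ z_0'+C'(W_x+B_r).
$$
The set in the middle depends only on the label. Hence the points of $U$ with a
given label can be covered by $\lesssim\prod_{i\le j}\max\{1,a_i/r\}$ balls of
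radius $r$.

Let $B$ be such a ball. Every point of $U\cap B$ is within distance
$\lesssim a_n$ of the boundary of the convex set $K\cap B$, whose surface area is
$\lesssim r^{n-1}$. Thus $|U\cap B|\lesssim a_nr^{n-1}$. Altogether,
$$
|U|\lesssim N(E,r)^{j+1}\Big(\log\frac4r\Big)^j\,a_n\,r^{n-1-j}
\prod_{i\le j}\max\{r,a_i\}.
$$
Dividing by $a_1\cdots a_n$ proves the lemma.
\end{proof}

There are few types, so one of them carries all of the exponential growth.

\begin{lemma}\label{profile}
Let $\beta>0$ and $\eta_\nu\to0$. Let $X_\nu$ be separated sets with
$\delta\gtrsim\eta_\nu$ on $X_\nu$ and $\#X_\nu\ge\eta_\nu^{-\beta+o(1)}$. Then
there are numbers $0\le t_1\le\dots\le t_n=1$ and, along a subsequence, numbers
$\varepsilon_\nu\to0$ and sets $Y_\nu\subset X_\nu$ of points of a single type
$a^\nu$, such that
$$
\#Y_\nu\ge\varepsilon_\nu^{-\beta+o(1)},\qquad
a_i^\nu=\varepsilon_\nu^{\,t_i+o(1)}.
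$$
\end{lemma}

\begin{proof}
Only $O(\log^n(1/\eta_\nu))$ types occur in $X_\nu$. Let $Y_\nu$ consist of the
points of a most frequent type $a^\nu$, and put $\varepsilon_\nu=a_n^\nu$. Then
$\#Y_\nu\ge\eta_\nu^{-\beta+o(1)}\to\infty$. Since
$\#Y_\nu\lesssim\varepsilon_\nu^{-n}$, we have $\varepsilon_\nu\to0$. Since
$\varepsilon_\nu\gtrsim\eta_\nu$, the asserted bound on $\#Y_\nu$ follows. Finally,
pass to a subsequence along which the numbers
$\log a_i^\nu/\log\varepsilon_\nu\in[0,1]$ converge.
\end{proof}

\section{Large entropy and the dimension of the extreme points}

In this section and the next we write $h=h(\Omega)$ and $d=d(\Omega)$. The two
counting estimates reduce our problem to inequalities between $n-1$ real
numbers.

\begin{proposition}\label{inequalities}
Suppose that $h>0$. Then there are numbers $0\le t_1\le\dots\le t_{n-1}\le1$ with
the following property. Put
$$
A=\sum_{i<n}\big(\tfrac12-t_i\big)_+,\qquad
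B=\sum_{i<n}\big(t_i-\tfrac12\big)_+,\qquad
m(s)=1+\#\{i<n:t_i<s\}.
$$
Then
\begin{align}
\frac h2&\le\frac{n-1}2-A-B,\label{first}\\
\frac h2&\le m(s)\,s\,d+\sum_{i<n}(t_i-s)_+\qquad(0\le s\le1).\label{second}
\end{align}
\end{proposition}

\begin{proof}
Let $X$ be uniformly distributed. By \eqref{count} and \eqref{depth},
Lemma~\ref{profile} applies with $\beta=h/2$, $X_\nu=X\cap B_\Omega(o,R_\nu)$ and
$\eta_\nu=e^{-2R_\nu}$, for suitable $R_\nu\to\infty$.

Apply Lemma~\ref{packing} to $Y_\nu$ with $r=1$ and $j=\#\{i:t_i\le\frac12\}$.
Taking logarithms and passing to the limit, we get
$h/2\le\sum_{i<n}\min\{t_i,1-t_i\}$. This is \eqref{first}.

For \eqref{second}, apply Lemma~\ref{span} with $j=m(s)-1$ and
$r=\max\{\varepsilon_\nu^s,a^\nu_{j+1}\}$. Since $t_{j+1}\ge s$, we have
$r=\varepsilon_\nu^{s+o(1)}$, and the inequality follows in the limit.
\end{proof}

\begin{theorem}\label{top}
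Every bounded convex domain in $\R^n$ satisfies
$$
h\le\max\Big\{n-2,\ \frac{n-1+d}2\Big\}.
$$
\end{theorem}

\begin{proof}
We may assume that $h>0$. Put $\Delta=n-1-d$, which is non-negative because
$E\subset\partial\Omega$. Since $m(t_1)=1$, inequality \eqref{second} at $s=t_1$
reads
$$
\frac h2\le t_1d+\sum_{i<n}(t_i-t_1)=\frac{n-1}2-A+B-\Delta t_1.
$$
Add \eqref{first} and use $A+t_1\ge\frac12$. This gives
$$
h\le n-1-2A-\Delta t_1\le n-1-\tfrac12\min\{2,\Delta\},
$$
which is the assertion.
\end{proof}

When the entropy is below $n-2$, we use \eqref{second} at all scales
simultaneously.

\begin{theorem}\label{middle}
Suppose that $h\ge n/2$, and put $u=n/(n-h)$. Then
$$
d\ge u-2-2\log(u/2).
$$
\end{theorem}

\begin{proof}
We have $u\ge2$ and $\int_0^{1/2}m(s)\,\mathrm ds=\frac12+A$. So \eqref{first}
says that
\begin{equation}\label{deficit}
\int_0^{1/2}m(s)\,\mathrm ds+B\le\frac{n-h}2=\frac n{2u}.
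\end{equation}
For $0<s\le\frac12$ the sum in \eqref{second} is at most $n(\frac12-s)+B$. Hence
$$
m(s)\,s\,d\ \ge\ ns-\frac{n-h}2-B\ \ge\ ns-\frac nu.
$$
Divide by $s$, integrate over $[1/u,1/2]$, and apply \eqref{deficit} again. We
obtain
$$
\frac{nd}{2u}\ge n\Big(\frac12-\frac1u-\frac1u\log\frac u2\Big),
$$
as required.
\end{proof}

\section{Small entropy and inscribed polytopes}

The preceding bounds are not effective when $d$ is small. Here we count only
points that lie directly below extreme points, and recover the volume from the
polytope spanned by the latter. Put
$$
\rho=\frac d{1+d},\qquad\alpha_j=\rho+\rho^2+\dots+\rho^j,\qquad\alpha_0=0.
$$
For $0<\eta\le\frac12$, let $X_\eta$ be a maximal separated subset of $(1-\eta)E$.
We have $\delta\gtrsim\eta$ on $X_\eta$, so this set is finite.

\begin{lemma}\label{vertices}
As $\eta\to0$ we have $\#X_\eta\le\eta^{-\alpha_{n-1}+o(1)}$.
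\end{lemma}

\begin{proof}
Let $\beta=\limsup_{\eta\to0}\log\#X_\eta/\log(1/\eta)$. We may assume that
$\beta>0$ and apply Lemma~\ref{profile}. Put $S_j=\sum_{i>j}(1-t_i)$.
Lemma~\ref{packing} with $j=0$ and $r=1$ gives $\beta\le S_0$. For $1\le j\le n-1$,
cover $Y_\nu$ by $N(E,a_j^\nu)$ balls of radius $r=a_j^\nu$ and apply
Lemma~\ref{packing} in each of them. This gives
\begin{equation}\label{step}
\beta\le t_jd+S_j.
\end{equation}

We claim that $\beta\le\alpha_j+S_j$ for $0\le j\le n-1$. This holds for $j=0$. If
it holds for $j-1$, then
$$
\beta\le\alpha_{j-1}+1-t_j+S_j.
$$
Multiply this by $\rho$, multiply \eqref{step} by $1-\rho$, and add. The terms in
$t_j$ cancel because $(1-\rho)d=\rho$, and $\rho(\alpha_{j-1}+1)=\alpha_j$. This
proves the claim. The lemma follows since $S_{n-1}=0$.
\end{proof}

\begin{theorem}\label{bottom}
Every bounded convex domain in $\R^n$ satisfies
$$
h\le2\lfloor n/2\rfloor\,(\rho+\rho^2+\dots+\rho^{n-1})\le2\lfloor n/2\rfloor\,d.
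$$
\end{theorem}

\begin{proof}
Given $R>0$, put $\eta=e^{-2R}/15$. Let $P\subset K$ be the convex hull of the
points $z\in E$ with $(1-\eta)z\in X_\eta$. We first show that
$B_\Omega(o,R)\subset P$.

Let $l\in\mathcal L$ satisfy $l(o)=1$ and $\min_Kl=0$. Then $l$ vanishes at some
$z\in E$, and $l((1-\eta)z)=\eta$. By the maximality of $X_\eta$ and
\eqref{harnack}, some vertex $z'$ of $P$ satisfies
$$
\eta+(1-\eta)\,l(z')=l((1-\eta)z')\le e^2\eta.
$$
Thus $l(z')\le15\eta$. Comparing support functions, we get $(1-15\eta)K\subset P$,
and \eqref{depth} gives the inclusion.

Triangulate $\partial P$ without adding vertices and take cones from $o$. By the
Upper Bound Theorem, this divides $P$ into
$\lesssim(\#X_\eta)^{\lfloor n/2\rfloor}$ simplices. Let $T$ be one of them, with
vertices $u_0,\dots,u_n$. Let $y\in T\cap B_\Omega(o,R)$ have barycentric
coordinates $\lambda_0,\dots,\lambda_n$, and suppose that $\lambda_0$ is the
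largest. Then $M(y)$ contains the vectors $\pm\lambda_i(u_i-u_0)$. By
\eqref{depth} it also contains a ball of radius $\gtrsim\eta$ about the origin.
Therefore
$$
|M(y)|\gtrsim|T|\prod_{i=1}^n\max\{\lambda_i,\eta\}.
$$
Insert this in \eqref{density}, integrate in $\lambda_1,\dots,\lambda_n$, and sum
over the $n+1$ choices of the largest coordinate. The result is
$\vol(T\cap B_\Omega(o,R))\lesssim(1+R)^n$. Consequently
$$
\vol B_\Omega(o,R)\lesssim(\#X_\eta)^{\lfloor n/2\rfloor}(1+R)^n.
$$
Lemma~\ref{vertices} now gives the first inequality. The second holds because
$\rho/(1-\rho)=d$.
\end{proof}

\section{Examples of large entropy}\label{examples}

We construct finite configurations that have many separated points at one
scale, and then place a sequence of them in a single convex body. Points of
$\R^n$ are written $(y,z)\in\R^{n-1}\times\R$.

\begin{definition}
Let $n\ge1$. We call $(n,d,\beta)$ \emph{admissible} if there is a constant $C$
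such that the following holds. For each $0<\varepsilon<1$ there are a finite set
$S_\varepsilon\subset B_C$ and at least $\varepsilon^{-\beta}$ pairs
$(x_\sigma,l_\sigma)$ satisfying:
\begin{enumerate}
\item $N(S_\varepsilon,r)\le Cr^{-d}$ for all $0<r\le1$;
\item $l_\sigma(y,z)=z-\langle p_\sigma,y\rangle-b_\sigma$ with
$|p_\sigma|,|b_\sigma|\le C$, and $l_\sigma\ge0$ on $S_\varepsilon$;
\item $x_\sigma\in\conv S_\varepsilon$, $l_\sigma(x_\sigma)=0$, and
$l_\sigma(x_\tau)\ge\varepsilon/C$ for $\tau\ne\sigma$.
\end{enumerate}
\end{definition}

For instance, a single point shows that $(1,d,0)$ is admissible.

\begin{proposition}\label{assembly}
If $n\ge2$ and $(n,d,\beta)$ is admissible, then there is a bounded convex domain
$\Omega\subset\R^n$ with $d(\Omega)\le d$ and $h(\Omega)\ge2\beta$.
\end{proposition}

\begin{proof}
For $\nu\ge1$ put $\varepsilon_\nu=2^{-\nu^2}$, $c_\nu=2^{-\nu}e_1\in\R^{n-1}$ and
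$r_\nu=\kappa2^{-\nu}$, where $\kappa>0$ is a small constant. Define affine maps
$$
A_\nu(y,z)=\big(c_\nu+r_\nu y,\ |c_\nu|^2+2r_\nu\langle c_\nu,y\rangle+r_\nu^2z\big).
$$
Let $S$ consist of the sets $A_\nu S_{\varepsilon_\nu}$, the origin, and the
vertices of an $n$-simplex in $\{|y|\le1,\ z\ge2\}$. This set is compact. Let
$\Omega$ be the interior of $\conv S$, and fix $o\in\Omega$.

The maps $A_\nu$ are uniformly Lipschitz, and all but $O(\log(2/r))$ of the sets
$A_\nu S_{\varepsilon_\nu}$ lie in $B_r$. So $N(S,r)\lesssim r^{-d}\log(2/r)$. Since
$E\subset S$, we have $d(\Omega)\le d$.

For a pair $(x_\sigma,l_\sigma)$ belonging to $\varepsilon_\nu$, put
$L_\sigma=r_\nu^2\,l_\sigma\circ A_\nu^{-1}$. Explicitly,
$$
L_\sigma(y,z)=(z-|y|^2)+|y-c_\nu|^2-r_\nu\langle p_\sigma,y-c_\nu\rangle-r_\nu^2b_\sigma.
$$
We check that $L_\sigma\ge0$ on $S$ if $\kappa$ is small enough in terms of $C$.
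On $A_\nu S_{\varepsilon_\nu}$ this is condition (2). On $A_\mu S_{\varepsilon_\mu}$
with $\mu\ne\nu$ we have
$$
z-|y|^2=O(r_\mu^2),\qquad|y-c_\nu|\ge\tfrac14\max\{2^{-\mu},2^{-\nu}\},
$$
so the term $|y-c_\nu|^2$ dominates. The origin is a limit of such points. At the
remaining vertices the term $z-|y|^2\ge1$ dominates the last two terms. Thus
$L_\sigma\in\mathcal L$, and clearly $L_\sigma(o)\lesssim1$.

Let $\eta_\nu=c\,r_\nu^2\varepsilon_\nu$ with a small constant $c>0$, and put
$w_\sigma=(1-\eta_\nu)A_\nu x_\sigma+\eta_\nu o$. By (3),
$$
L_\sigma(w_\sigma)\lesssim\eta_\nu,\qquad
L_\sigma(w_\tau)\ge\frac{r_\nu^2\varepsilon_\nu}{2C}\quad(\tau\ne\sigma).
$$
If $c$ is small, \eqref{harnack} shows that the points $w_\sigma$ are separated.
Every $l\in\mathcal L$ satisfies $\eta_\nu l(o)\le l(w_\sigma)\lesssim l(o)$. Hence
$$
\dist(o,w_\sigma)\le\tfrac12\log(1/\eta_\nu)+O(1)
=\big(\tfrac12+o(1)\big)\log(1/\varepsilon_\nu).
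$$
There are at least $\varepsilon_\nu^{-\beta}$ such points, so \eqref{unit} gives
$h(\Omega)\ge2\beta$.
\end{proof}

Admissible triples come from lattices on anisotropic paraboloids and from joins.

\begin{lemma}\label{grid}
Let $\beta_1,\dots,\beta_{n-1}\in[0,\frac12]$ and $I_i=[1-2\beta_i,\,1-\beta_i]$.
Suppose that
$$
g(s):=\sum_{i<n}\big|I_i\cap[0,s]\big|\le sd\qquad\text{for all }s\ge0.
$$
Then $(n,d,\beta_1+\dots+\beta_{n-1})$ is admissible.
\end{lemma}

\begin{proof}
Put $N_i=\lceil\varepsilon^{-\beta_i}\rceil$, so that $\varepsilon N_i^2\le4$. For
integer vectors $\sigma$ with $0\le\sigma_i<N_i$, let
$$
x_\sigma=\big((\varepsilon N_i\sigma_i)_{i<n},\ \varepsilon|\sigma|^2\big),\qquad
l_\sigma(y,z)=z-\sum_{i<n}\frac{2\sigma_i}{N_i}\,y_i+\varepsilon|\sigma|^2.
$$
Let $S_\varepsilon$ be the set of all $x_\sigma$. Then
$l_\sigma(x_\tau)=\varepsilon|\sigma-\tau|^2$, which gives (2) and (3).

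On $S_\varepsilon$ the last coordinate is a uniformly Lipschitz function of the
others. The $i$-th coordinate takes $N_i$ values in an interval of length at most
$4\varepsilon^{1-2\beta_i}$. So for all $s\ge0$,
$$
N(S_\varepsilon,\varepsilon^s)\le
C\prod_{i<n}\min\big\{\varepsilon^{-\beta_i},\max\{1,\varepsilon^{1-2\beta_i-s}\}\big\}
=C\varepsilon^{-g(s)}.
$$
This gives (1).
\end{proof}

\begin{lemma}\label{join}
If $(n',d,\beta')$ and $(n'',d,\beta'')$ are admissible, then so is
$(n'+n'',d,\beta'+\beta'')$.
\end{lemma}

\begin{proof}
Use coordinates $(y',y'',w,z)\in\R^{n'-1}\times\R^{n''-1}\times\R\times\R$. Embed
the two configurations by $(y',z)\mapsto(y',0,0,z)$ and
$(y'',z)\mapsto(0,y'',1,z)$, and take their union. Given one pair from each
configuration, take the midpoint of the two embedded points and the function
$$
z-\langle p',y'\rangle-\langle p'',y''\rangle-(1-w)b'-wb''.
$$
This restricts to the two given functions on the two embedded configurations.
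Conditions (1)--(3) follow.
\end{proof}

\begin{example}\label{exsmall}
Let $d\le1$, so that $\rho=d/(1+d)\le\frac12$, and take $\beta_i=\rho^i$. The
intervals $I_i$ have disjoint interiors. Thus $g$ has slope $1\ge d$ on them and
slope $0$ elsewhere, and it suffices to test $g(s)\le sd$ at their right
endpoints. There
$$
g(1-\rho^i)=\rho+\dots+\rho^i=(1-\rho^i)d.
$$
Hence $(2,d,\rho)$ and $(3,d,\rho+\rho^2)$ are admissible. By Lemma~\ref{join},
so is $(n,d,\lfloor n/2\rfloor\rho)$ for every $n$.
\end{example}

\begin{example}\label{exjoin}
Let $q=\lfloor d\rfloor\ge1$. Taking all $\beta_i=\frac12$ shows that
$(k,d,(k-1)/2)$ is admissible for $1\le k\le q+1$. Write $n$ as a sum of
$m=\lceil n/(q+1)\rceil$ such integers. By Lemma~\ref{join}, $(n,d,(n-m)/2)$ is
admissible.
\end{example}

\begin{example}\label{extop}
Let $d=q+\theta<n-1$ with $q=\lfloor d\rfloor$, and assume that $n-1-q\le d$. Take
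$$
\beta_1=\dots=\beta_q=\tfrac12,\qquad\beta_{q+1}=\tfrac{1+\theta}4,\qquad
\beta_i=\tfrac14\quad(i>q+1).
$$
For $s\le\frac12$ we have $g(s)=qs+(s-\frac{1-\theta}2)_+\le sd$. For $s>\frac12$
the slope of $g$ is at most $n-1-q\le d$. Hence $(n,d,(n-1+d)/4)$ is admissible.
For $d=n-1$ the same holds by Example~\ref{exjoin}.
\end{example}

These examples match the upper bounds of the preceding sections.

\begin{corollary}\label{exact}
The equalities in Theorems~\ref{mainB} and~\ref{mainC} hold, and in each case the
supremum is attained.
\end{corollary}

\begin{proof}
We use Proposition~\ref{assembly} throughout. For $n\le3$ and $d\le1$,
Example~\ref{exsmall} attains the bound of Theorem~\ref{bottom}.
Example~\ref{extop} applies when $n=3$ and $d\ge1$, when $n=4$ and $d\ge2$, and
when $n\ge5$ and $d\ge n-3$. It attains the bound of Theorem~\ref{top}. Finally,
let $n\ge4$ and $\lfloor(n-1)/2\rfloor\le d\le n-3$. Then $m=2$ in
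Example~\ref{exjoin}, which gives entropy $n-2$ and again attains the bound of
Theorem~\ref{top}.
\end{proof}

\begin{corollary}\label{uniform}
For $n\ge2$ and $0\le d\le n-1$, the number $H=H(n,d)$ satisfies
$d/4\le H/(n-H)\le5d$.
\end{corollary}

\begin{proof}
Let $d(\Omega)\le d$, $h=h(\Omega)$ and $u=n/(n-h)$. If $u\le5$, then
Theorem~\ref{bottom} gives $h/(n-h)=uh/n\le5d$. If $u\ge5$, then
Theorem~\ref{middle} gives
$$
\frac h{n-h}=u-1\le5\big(u-2-2\log(u/2)\big)\le5d.
$$
Here the first inequality holds at $u=5$, and its right side grows faster than
its left side. This proves the upper bound.

If $d\le1$, Example~\ref{exsmall} gives $H\ge2\lfloor n/2\rfloor\rho\ge nd/3$, which
implies the lower bound. If $d\ge1$, Example~\ref{exjoin} gives
$H/(n-H)\ge(n-m)/m$. For $m=1$ this is $n-1\ge d$. For $m\ge2$ we have
$n\ge(m-1)(q+1)+1$, and so
$$
\frac{n-m}m\ge\frac{(m-1)q}m\ge\frac q2\ge\frac d4.\qedhere
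$$
\end{proof}

\begin{remark*}
For $d\le1$, Theorem~\ref{bottom} and Example~\ref{exsmall} place $H(n,d)$ between
$2\lfloor n/2\rfloor d/(1+d)$ and $2\lfloor n/2\rfloor d$. This gives the expansion
at $d=0$ stated in the introduction. If $u\ge2$ is an integer dividing $n$,
Example~\ref{exjoin} gives a domain with $d(\Omega)\le u-1$ and
$h(\Omega)\ge n-n/u$. So Theorem~\ref{middle} is sharp up to an additive term
$O(\log u)$. All our examples have countably many extreme points, so the
box-counting dimension cannot be replaced by the Hausdorff or packing dimension.
\end{remark*}

Every exact value found above is at most $nd/(1+d)$. The examples reach this
number when $n$ is even and $d\le1$, and also when $d+1$ is an integer dividing
$n$. We therefore ask whether the constant $5$ in Theorem~\ref{mainA} can be
replaced by $1$.

\begin{problem}
Does $H(n,d)\le nd/(1+d)$ hold for all $n$ and $d$?
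\end{problem}

\begin{thebibliography}{99}

\bibitem{am18}
A.~Abdelkader and D.~M.~Mount,
\emph{Economical Delone sets for approximating convex bodies},
16th Scandinavian Symposium and Workshops on Algorithm Theory (SWAT), 2018.

\bibitem{aafm22}
R.~Arya, S.~Arya, G.~D.~da Fonseca and D.~M.~Mount,
\emph{Optimal bound on the combinatorial complexity of approximating polytopes},
ACM Trans. Algorithms \textbf{18} (2022).

\bibitem{bbv10}
G.~Berck, A.~Bernig and C.~Vernicos,
\emph{Volume entropy of Hilbert geometries},
Pacific J. Math. \textbf{245} (2010), 201--225.

\bibitem{cv04}
B.~Colbois and P.~Verovic,
\emph{Hilbert geometry for strictly convex domains},
Geom. Dedicata \textbf{105} (2004), 29--42.

\bibitem{fm15}
K.~Falk and K.~Matsuzaki,
\emph{The critical exponent, the Hausdorff dimension of the limit set and the
convex core entropy of a Kleinian group},
Conform. Geom. Dyn. \textbf{19} (2015), 159--196.

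\bibitem{nn94}
Yu.~Nesterov and A.~Nemirovskii,
\emph{Interior-point polynomial algorithms in convex programming},
SIAM, Philadelphia, 1994.

\bibitem{sta75}
R.~P.~Stanley,
\emph{The upper bound conjecture and Cohen--Macaulay rings},
Stud. Appl. Math. \textbf{54} (1975), 135--142.

\bibitem{tho17}
N.~Tholozan,
\emph{Volume entropy of Hilbert metrics and length spectrum of Hitchin
representations into $\mathrm{PSL}(3,\R)$},
Duke Math. J. \textbf{166} (2017), 1377--1403.

\bibitem{ver17}
C.~Vernicos,
\emph{Approximability of convex bodies and volume entropy in Hilbert geometry},
Pacific J. Math. \textbf{287} (2017), 223--256.

\bibitem{vw21}
C.~Vernicos and C.~Walsh,
\emph{Flag-approximability of convex bodies and volume growth of Hilbert
geometries},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 1297--1314.

\end{thebibliography}

\end{document}
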